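\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{\underline{m}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regularity theory for shallow networks]{Approximation by neural networks in every dimension\\ {\tiny A regularity theory for critical points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
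We consider least squares approximation of a bounded function by a single hidden layer ReLU network with $m$ nodes. The input is Gaussian, or uniform on a sphere, in any dimension. Our main result is a regularity theorem: the orthogonal projection onto the tangent space of the symmetric part of the network satisfies a pointwise bound which is polynomial in $m$, however closely the nodes cluster. This gives an a priori estimate for all critical points, and a \L ojasiewicz type inequality for the cost function which holds at every weight vector.

As a consequence, the localization theorem of Avelin and Julin extends from the circle to all dimensions. Restricting the weights to a ball of radius $R$, with no change in the architecture, raises the optimal error by at most $Cm^kR^{-1/4}$, where $C$ and $k$ are absolute constants. If the network has a linear term the bound is $Cm^k/R$, and this rate is optimal. For BV targets we obtain a rate which is uniform in $m$. The proof treats the Euler--Lagrange equation as a polyharmonic Dirichlet problem in the space of weights.
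\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq2$ and let $\mu$ be a rotation invariant probability measure on $\R^d$, normalized so that $\int x\otimes x\,d\mu$ is the identity. The two main examples are the standard Gaussian measure and the uniform measure on the sphere of radius $\sqrt d$. We approximate a measurable function $y$ with $\|y\|_\infty\leq1$ by the networks
\begin{equation}\label{eq:f}
f_W(x)=\frac1{\sqrt m}\sum_{i=1}^m a_i\sigma(w_i\cdot x),\qquad W=(w_1,\dots,w_m)\in\R^{dm}.
\end{equation}
Here $\sigma(t)=\max\{t,0\}$, and the signs $a_i\in\{-1,1\}$ are arbitrary but fixed. We study the cost function and its variant for networks with a free linear term,
\[
\Phi(W):=\|f_W-y\|_{L^2(\mu)}^2,\qquad
\Psi(W):=\min_{b\in\R^d}\|f_W+b\cdot x-y\|_{L^2(\mu)}^2 .
\]
Neither function is coercive, since nearly parallel nodes of opposite signs can cancel.

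\begin{example}[see \cite{AJ}]\label{ex}
Let $\mu$ be uniform on the circle of radius $\sqrt2$, let $a=(1,-1)$ and let $y=\I\{x_2\geq0\}x_1/\sqrt2$. The weights $w_1=(1,t)$, $w_2=(0,t)$ with $t\to\infty$ show that $\inf\Phi=\inf\Psi=0$. But $f_W$ is $|W|$-Lipschitz and the even part of $y$ has a jump. Hence $\Phi(W)\geq\Psi(W)\geq c/R$ whenever $|W|\leq R$ and $R\geq1$.
\end{example}

Training methods work with bounded or penalized weights, so one needs to know how much is lost in this way. Avelin and Julin \cite{AJ} answered this question on the circle with their \emph{localization theorem}: for a BV target, a constraint of order $R$ on $|W|$ costs $O(R^{-1/9})$. Their key observation is that the best approximation inherits regularity from $y$ through its Euler--Lagrange equation. On the circle this equation splits into one $2\times2$ system for each arc between consecutive kinks.

There is no such splitting when $d\geq3$. Any two hyperplanes $\{w_i\cdot x=0\}$ meet on the sphere, and there are in general far more cells than equations. The nodes may also form clusters on up to $m-1$ different scales. An argument which loses a fixed factor at each scale gives a bound exponential in $m$. In this paper we develop a regularity theory which has no such loss.

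To the best of our knowledge, the earlier results in higher dimensions are of three kinds. The first kind is qualitative, and concerns non-closedness of the set of networks \cite{PRV} or existence of minimizers for continuous targets \cite{DJK}. The second gives rates under weight constraints for the worst function in a smoothness class \cite{Bach,Barron,LSYZ,YZ}, and does not compare with the optimum for a given $y$ and $m$. The third changes the architecture: Vardi and Shamir \cite{VS} remove large weights at the price of a polynomially wider and about three times deeper network. Our results concern the given network and all of its critical points.

\subsection{Statement of main results}
In the statements below $C$, $c$ and $k$ are positive absolute constants. In particular they do not depend on $d$, $m$, the signs or $y$. If $w_i=0$ we set $\nabla_{w_i}\Phi=\nabla_{w_i}\Psi=0$.

\subsubsection*{The Regularity theorem}
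Let $X=\{\pm\omega_1,\dots,\pm\omega_n\}$ be a set of $2n$ unit vectors, with $n\leq m$. We define
\begin{equation}\label{eq:T}
T_X:=\Big\{\sum_{i=1}^n\sgn(\omega_i\cdot x)\,(v_i\cdot x):\ v_i\in\R^d\Big\}
\end{equation}
and denote by $P_X$ the orthogonal projection of $L^2(\mu)$ onto $T_X$. Suppose that $X$ consists of the directions $\pm w_i/|w_i|$ of the nonzero weights. Then $T_X$ is spanned by the derivatives, with respect to these weights, of the symmetric part
\[
f_W^s(x)=\frac1{2\sqrt m}\sum_{i=1}^m a_i|w_i\cdot x|,
\]
and the Euler--Lagrange equation $\nabla\Psi(W)=0$ reads $f^s_W=P_Xy$.

\begin{theorem}[Regularity theorem]\label{thm1}
For every $X$ as above and every $y$ with $\|y\|_\infty\leq1$,
\[
|P_Xy(x)|\leq Cm^{18}|x|\quad\text{a.e.},\qquad
\|P_Xy\|_{L^p(\mu)}\leq Cm^{18}\|x_1\|_{L^p(\mu)}\quad(2\leq p\leq\infty).
\]
In particular, $f_W^s$ satisfies these bounds at every critical point $W$ of $\Psi$.
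\end{theorem}

The point is that nothing is assumed about the position of the nodes. The Gram matrix of \eqref{eq:T} can be arbitrarily ill conditioned, and Bernstein inequalities such as the one in \cite{LMX} depend on the geometry of the nodes. On the sphere, Theorem \ref{thm1} says that $P_X$ has norm at most $Cm^{18}\sqrt d$ on $L^\infty$. It is thus a counterpart for ridge splines of the theorems of Ciesielski \cite{Cie} and Shadrin \cite{Sha}, which bound the projection onto univariate splines independently of the knots. For the critical points of $\Phi$ see Remark \ref{rem:L3}.

\subsubsection*{A gradient inequality}
The radial derivative $\langle\nabla\Phi,W\rangle$ measures how strongly the cost pushes the weights to infinity. The elementary bound is $\langle\nabla\Phi,W\rangle\geq\Phi-1$, see \cite{AJ}. We replace it by a bound which vanishes with the gradient, uniformly in $W$.

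\begin{theorem}\label{thm2}
For every $W\in\R^{dm}$,
\begin{align*}
\langle\nabla\Psi(W),W\rangle&\geq-Cm^k|\nabla\Psi(W)|^{1/2},\\
\langle\nabla\Phi(W),W\rangle&\geq-Cm^k|\nabla\Phi(W)|^{1/5}.
\end{align*}
\end{theorem}

For instance, at every critical point of the penalized cost $\Phi+\gamma|W|^2$ the penalty $\gamma|W|^2$ is at most a polynomial in $m$ times $\gamma^{1/9}$.

\subsubsection*{The Localization theorem}
Integrating Theorem \ref{thm2} along the constrained minimizers gives the following.

\begin{theorem}[Localization theorem]\label{thm3}
For every $R>0$,
\[
\min_{|W|\leq R}\Psi\leq\inf_W\Psi+\frac{Cm^k}{R}
\qquad\text{and}\qquad
\min_{|W|\leq R}\Phi\leq\inf_W\Phi+\frac{Cm^k}{R^{1/4}} .
\]
\end{theorem}

The two sides of each inequality refer to the same nodes and the same signs, and the target is only assumed to be bounded. By Example \ref{ex} the rate $1/R$ is optimal. By Lemma \ref{lem:integrate}, so is the exponent $1/2$ in Theorem \ref{thm2}. We do not know the optimal exponents for $\Phi$, and we have not optimized the powers of $m$.

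\subsubsection*{BV targets and other measures}
For BV targets the dependence on $m$ can be removed. As in \cite{AJ}, let $\um$ be the smaller of the numbers of positive and negative signs, and let $C(m)=\sqrt{m/\um}$. We denote the total variation of $y$ by $V_y$.

\begin{theorem}\label{thm4}
Let $\mu$ be uniform on the sphere, let $y$ be a BV function with $\|y\|_\infty\leq1$, and assume $\um\geq1$. Then for all $R\geq1$,
\[
\min_{|W|\leq C(m)^kR}\Phi\leq\inf_W\Phi+C_d(1+V_y)R^{-c/d},
\]
where $C_d$ depends only on $d$.
\end{theorem}

This extends the main theorem of \cite{AJ} to every dimension, although on the circle the exponents in \cite{AJ} are better. Avelin and Julin also ask about non-uniform measures. Our last result allows a rough density with no symmetry, at the price of a smaller exponent.

\begin{theorem}\label{thm5}
Let $\mu$ be uniform on the sphere, let $\varrho$ be measurable with $0<\delta\leq\varrho\leq1$, and define $\Psi_\varrho$ like $\Psi$ with $\varrho\,d\mu$ in place of $d\mu$. Then for all $R\geq1$,
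\[
\min_{|W|\leq R}\Psi_\varrho\leq\inf_W\Psi_\varrho+C_\delta\log(md)\,R^{-c\delta/\log(md)},
\]
where $C_\delta$ depends only on $\delta$.
\end{theorem}

As in \cite{AJ}, our networks have no biases, and the proofs use this.

\subsection{Outline of the proof of Theorem \ref{thm1}}
We move the problem from the data to the weights by means of the potential $u_f(w)=\int f(x)|w\cdot x|\,d\mu$. The equation $f=P_Xy$ says that $u_f$ and $u_y$ agree to first order on $X$, and $u_y$ is $C^{1,1}$ because $y$ is bounded. Up to a smoother term, $u_f$ is a sum of monopoles and dipoles for the kernel $|\xi-\eta|^3$. This kernel is the fundamental solution of a power of the Laplacian. We thus have a polyharmonic Dirichlet problem in the complement of $X$, and we need a second order estimate which does not depend on the domain.

Estimates of this kind were discovered by Mayboroda and Maz'ya \cite{MM}. From their work we take the central idea, which is to test the equation with the weight $1/|\xi|$ centred at a boundary point. Lemma \ref{lem:pos} is a kernel form of their weighted positivity, and we give a direct proof of it.

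In our problem the order of the equation grows with $d$, so the Sobolev embeddings and interior estimates of elliptic theory would give constants which depend on the dimension. We use instead an inverse inequality on finite sets (Lemma \ref{lem:inv}), whose constant depends only on the number of points. Testing with $1/(r+|\xi|)$ controls the energy of a cluster of scale $r$ directly, with no iteration through the intermediate scales. It then remains to sum over fewer than $m$ clusters.

\section{Preliminaries}

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and the norm of functions in $L^2(\mu)$. Absolute constants $C,c$ may change from line to line, and $A\lesssim B$ means $A\leq Cm^CB$. Hessians are measured in the operator norm, and all other tensors in the Euclidean norm.

A \emph{test function} is an even, positively $1$-homogeneous function $u$ on $\R^d$ which is $C^1$ away from the origin. Its gradient is odd and $u(w)=\nabla u(w)\cdot w$, so that
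\begin{equation}\label{eq:euler}
u(w)-u(w')-\nabla u(w')\cdot(w-w')=(\nabla u(w)-\nabla u(w'))\cdot w .
\end{equation}
We let $\|u\|_{C^{1,1}}$ be the essential supremum of $|\nabla u|+|\nabla^2u|$ on the unit sphere $\Sph^{d-1}$. Given $X$, we define two discrete seminorms, with maxima over distinct $w,w'\in X$:
\begin{align*}
N_1(u)&:=\max|\nabla u(w)|+\max\frac{|u(w)-u(w')|}{|w-w'|},\\
N_2(u)&:=\max\Big(\frac{|\nabla u(w)-\nabla u(w')|}{|w-w'|}+\frac{|(\nabla u(w)-\nabla u(w'))\cdot w|}{|w-w'|^2}\Big).
\end{align*}
They depend only on the values of $\nabla u$ on $X$, and
\begin{equation}\label{eq:N}
N_1(u)\leq4N_2(u)\leq C\|u\|_{C^{1,1}} .
\end{equation}
For the first inequality, take $w'=-w$ to bound $|\nabla u(w)|$ and then use \eqref{eq:euler}. The second follows from \eqref{eq:euler} and Taylor's formula for pairs with $|w-w'|\leq1$, and is trivial for the other pairs.

\subsection{Potentials}
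For $g\in L^2(\mu)$ we define the test function
\[
u_g(w):=\int g(x)|w\cdot x|\,d\mu,\qquad\text{so that}\quad\nabla u_g(w)=\int g(x)\sgn(w\cdot x)\,x\,d\mu .
\]
By \eqref{eq:T}, the potentials of $g$ and $P_Xg$ have the same gradient on $X$.

\begin{lemma}\label{lem:pot}
We have $\|u_g\|_{C^{1,1}}\leq2\|g\|_\infty$. For unit vectors $w,w'$ and $r=|w-w'|$,
\begin{equation}\label{eq:holder}
\begin{split}
|\nabla u_g(w)-\nabla u_g(w')|&\leq C\|g\|_2\,r^{1/2},\\
|(\nabla u_g(w)-\nabla u_g(w'))\cdot w|&\leq C\|g\|_2\,r^{3/2}.
\end{split}
\end{equation}
Finally, if $|\nabla u_g|\leq\eps$ on $X$, then
\begin{equation}\label{eq:interp}
N_1(u_g)\leq C\big(\eps+\eps^{1/3}\|g\|_2^{2/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $|g|\leq1$, then $|\nabla u_g|\leq1$ and both $u_1+u_g$ and $u_1-u_g$ are convex. Since $u_1(w)=\|x_1\|_{L^1(\mu)}|w|$, the first claim follows.

Let $\theta\leq\pi r/2$ be the angle between $w$ and $w'$, and let $S$ be the set where $w\cdot x$ and $w'\cdot x$ have opposite signs. Write $x=x'+x''$, where $x'$ is the projection of $x$ onto a plane containing $w$ and $w'$. The polar angle of $x'$ is uniform and independent of $(|x'|,x'')$. On $S$ we have $|w\cdot x|\leq\theta|x'|$, and for a unit vector $e$ we have $(e\cdot x)^2\leq2|x'|^2+2(e\cdot x'')^2$. Therefore
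\[
\int_S(e\cdot x)^2d\mu\leq C\theta,\qquad\int_S(w\cdot x)^2d\mu\leq C\theta^3,
\]
and \eqref{eq:holder} follows from the Cauchy--Schwarz inequality.

If $|\nabla u_g|\leq\eps$ on $X$, then also $|u_g|\leq\eps$ on $X$. By \eqref{eq:euler} and \eqref{eq:holder}, the difference quotients in $N_1(u_g)$ are at most $\min\{2\eps/r,\ \eps+C\|g\|_2r^{1/2}\}$. This gives \eqref{eq:interp}.
\end{proof}

A function $f\in T_X$ determines the vectors $v_i$ in \eqref{eq:T}, because $\nabla f$ jumps by $2v_i$ across $\omega_i^\perp$. We may therefore define
\[
\lambda_f(u):=\sum_{i=1}^nv_i\cdot\nabla u(\omega_i),\qquad
\|f\|_*:=\sup\{\lambda_f(u):N_1(u)\leq1\}<\infty ,
\]
where $u$ ranges over the test functions. Then
\begin{equation}\label{eq:dual}
\langle f,g\rangle=\lambda_f(u_g)\leq\|f\|_*N_1(u_g)\qquad\text{for }f\in T_X,\ g\in L^2(\mu).
\end{equation}
Taking $g=f$ shows that $f\mapsto(\nabla u_f(\omega_i))_{i\leq n}$ is injective on $T_X$. Hence this map is a bijection from $T_X$ onto $(\R^d)^n$.

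\subsection{Jets, sources and clusters}
Let $\xi_1,\dots,\xi_n$ be distinct points of a Euclidean space $E$. A \emph{jet} is a family $L=(L_i)_{i\leq n}$ of affine functions on $E$. A \emph{source} is a functional on jets of the form
\[
\nu(L)=\sum_{i=1}^n\big(\alpha_iL_i(\xi_i)+\beta_i\cdot\nabla L_i\big),\qquad\alpha_i\in\R,\ \beta_i\in E.
\]
It acts on a $C^1$ function through the first order Taylor polynomials at the points $\xi_i$. We call $\nu$ \emph{balanced} if it vanishes on affine functions. For a set $Q$ of indices, $\nu_Q$ is the part of the sum with $i\in Q$. The next lemma is the usual single linkage clustering.

\begin{lemma}\label{lem:tree}
There are an index $o$ and $n-1$ sets of indices $Q$, called clusters, with the following properties. Each cluster has a scale $r>0$ and two indices $i=i(Q)\in Q$ and $j=j(Q)\notin Q$. The points indexed by $Q$ have distance at least $r$ from all the other points, and the points indexed by $Q\cup\{j\}$ form a set of diameter at most $nr$. For every source $\nu$ and every jet $L$,
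\begin{equation}\label{eq:tree}
\nu(L)=\nu(L_o)+\sum_Q\nu_Q\big(L_{i(Q)}-L_{j(Q)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Start from the partition into singletons, each represented by its only element. At each step choose two blocks $Q,Q'$ at the least distance $r$, with representatives $i$ and $j$. Record $(Q,r,i,j)$, merge the two blocks and let $j$ represent the union. The successive values of $r$ do not decrease, so the union is connected by steps of length at most $r$. Let $o$ be the last representative. For each index $l$ the sum $\sum_{Q\ni l}(L_{i(Q)}-L_{j(Q)})$ telescopes to $L_l-L_o$, which proves \eqref{eq:tree}.
\end{proof}

\section{Properties of the cubic kernel}

In this section we prove two estimates for the kernel $|\xi-\eta|^3$. Neither depends on the dimension of $E$. For a balanced source $\nu$ and a jet $L$ we set
\begin{align*}
\En(\nu)&:=(\nu\otimes\nu)\big(|\xi-\eta|^3\big),\\
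[L]&:=\max_{i\neq j}\Big(\frac{|(L_i-L_j)(\xi_i)|}{|\xi_i-\xi_j|^{3/2}}+\frac{|\nabla L_i-\nabla L_j|}{|\xi_i-\xi_j|^{1/2}}\Big).
\end{align*}

\begin{lemma}[Inverse inequality]\label{lem:inv}
If $\nu$ is a balanced source on $n$ points, then $\En(\nu)\geq0$ and
\[
|\nu(L)|\leq Cn^6\,[L]\,\En(\nu)^{1/2}\qquad\text{for every jet }L.
\]
\end{lemma}

\begin{proof}
For $G\in E$ let $F_G(t):=\nu\big(\sigma(G\cdot\xi-t)\big)$, which is defined for all but finitely many $t\in\R$. Since $\nu$ is balanced, $F_G$ has compact support and $\nu(|G\cdot\xi-t|)=2F_G(t)$. By Taylor's formula,
\begin{equation}\label{eq:ridge}
\nu\big(\varphi(G\cdot\xi)\big)=\int_\R\varphi''F_G\,dt\qquad\text{for }\varphi\in C^2(\R).
\end{equation}
Applying this to $\varphi(s)=|s-s'|^3$ gives $(\nu\otimes\nu)(|G\cdot(\xi-\eta)|^3)=12\|F_G\|_{L^2(\R)}^2$. We now let $G$ be a standard Gaussian vector and obtain
\begin{equation}\label{eq:energy}
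\En(\nu)=c\,\E\|F_G\|_{L^2(\R)}^2\geq0 .
\end{equation}

By \eqref{eq:tree} it suffices to bound each term $\nu_Q(L_i-L_j)$ by $Cn^5[L]\En(\nu)^{1/2}$. This inequality is invariant under translations and dilations, so we may assume that $\xi_i=0$ and $r=1$. Then $|(L_i-L_j)(0)|\leq n^{3/2}[L]$ and $|\nabla(L_i-L_j)|\leq n^{1/2}[L]$. It is thus enough to show, for every unit vector $e$, that
\begin{equation}\label{eq:moments}
|\nu_Q(1)|\leq Cn^{7/2}\En(\nu)^{1/2},\qquad|\nu_Q(e\cdot\xi)|\leq Cn^{9/2}\En(\nu)^{1/2}.
\end{equation}

Set $\eps=n^{-2}$. There are at most $n^2/4$ pairs $l\in Q$, $l'\notin Q$. Hence, with probability at least $3/4$, all of them satisfy
\[
|G\cdot(\xi_l-\xi_{l'})|\geq\eps|\xi_l-\xi_{l'}| .
\]
Fix such a $G$ and let $Z=\{G\cdot\xi_l:l\in Q\}$. Choose a smooth $\chi$ with $\chi=1$ within distance $\eps/4$ of $Z$, with $\chi=0$ beyond distance $\eps/2$ from $Z$, and with $\eps|\chi'|+\eps^2|\chi''|\leq C$. Its support has measure at most $n\eps$, so $\|\chi'\|_{L^2}\leq Cn^{3/2}$ and $\|\chi''\|_{L^2}\leq Cn^{7/2}$. By \eqref{eq:ridge},
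\[
|\nu_Q(1)|=|\nu(\chi(G\cdot\xi))|\leq Cn^{7/2}\|F_G\|_{L^2}.
\]

Next let $\varphi'=\chi$, $s=\eps/(8n)$ and $G'=G+se$. For $l\in Q$ we have $|se\cdot\xi_l|\leq\eps/8$. If $l'\notin Q$ and $\xi_{l'}$ has distance $D\geq1$ from the cluster, then $\dist(G\cdot\xi_{l'},Z)\geq\eps D$, while $|se\cdot\xi_{l'}|\leq s(D+n)\leq\eps D/4$. It follows that $\varphi(G'\cdot\xi)-\varphi(G\cdot\xi)$ equals $se\cdot\xi$ near the points of the cluster, and vanishes near the other points. Therefore
\[
s|\nu_Q(e\cdot\xi)|\leq Cn^{3/2}\big(\|F_G\|_{L^2}+\|F_{G'}\|_{L^2}\big).
\]
A Gaussian change of variables and the Cauchy--Schwarz inequality give
\[
\E\|F_{G+se}\|_{L^2}\leq e^{s^2/2}\big(\E\|F_G\|_{L^2}^2\big)^{1/2}.
\]
Averaging the two bounds over the admissible $G$ and using \eqref{eq:energy}, we obtain \eqref{eq:moments}.
\end{proof}

If we subtract from $|\xi-\eta|^3$ its first order Taylor polynomial at the origin, in each of the two variables, we arrive at
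\begin{equation}\label{eq:K}
K(\xi,\eta):=|\xi-\eta|^3-|\xi|^3-|\eta|^3+3(|\xi|+|\eta|)\,\xi\cdot\eta .
\end{equation}
The following lemma is the reason why no constant accumulates from scale to scale.

\begin{lemma}[Weighted positivity]\label{lem:pos}
The kernel $(|\xi|+|\eta|)K(\xi,\eta)$ is positive semidefinite on $E\setminus\{0\}$. Consequently $(\nu\otimes\nu)\big(|\xi|K(\xi,\eta)\big)\geq0$ for every source $\nu$ on points different from $0$.
\end{lemma}

\begin{proof}
Let $z$ be the cosine of the angle between $\xi$ and $\eta$, let $t=\log|\xi|-\log|\eta|$, and set
\[
s^2=|\xi|^2+|\eta|^2,\qquad q=\frac{2|\xi||\eta|}{s^2}=\frac1{\cosh t},\qquad p=\frac{|\xi|+|\eta|}{s}=\sqrt{1+q}.
\]
We have $(1-x)^{3/2}=1-\frac32x+\sum_{j\geq2}b_jx^j$ on $[-1,1]$, with $b_j>0$. Moreover $|\xi-\eta|^3=s^3(1-qz)^{3/2}$ and $|\xi|^3+|\eta|^3=s^3p(1-q/2)$. Hence
\[
K=s^3\Big(\tfrac12(p-1)^2(p+2)+\tfrac32q(p-1)z+\sum_{j\geq2}b_jq^jz^j\Big).
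\]
Since $q=(p-1)(p+1)$, this gives
\begin{equation}\label{eq:expand}
\frac{(|\xi|+|\eta|)K}{|\xi|^2|\eta|^2}=2\phi_2(q)+6\phi_1(q)z+4\phi_0(q)\sum_{j\geq2}b_jq^{j-2}z^j,
\end{equation}
where $\phi_0=p$, $\phi_1=1-(1+p)^{-1}$ and $\phi_2=1-(1+p)^{-2}$.

Each $\phi_l$ is analytic for $q\in\mathbb C\setminus(-\infty,-1]$, is $O(|q|^{1/2})$ at infinity, and is positive at $q=0$. On the upper side of the cut, at $q=-x$, the imaginary parts of $\phi_0,\phi_1,\phi_2$ are
\[
\sqrt{x-1},\qquad\frac{\sqrt{x-1}}{x},\qquad\frac{2\sqrt{x-1}}{x^2},
\]
all of which are nonnegative. Cauchy's formula for $(\phi_l(q)-\phi_l(0))/q$ yields
\[
\phi_l(q)=\phi_l(0)+\frac1\pi\int_1^\infty\frac{q}{x+q}\,\operatorname{Im}\phi_l(-x+i0)\,\frac{dx}{x}.
\]
If $\cos\alpha=1/x$ with $0<\alpha<\pi/2$, then $q/(x+q)=\cos\alpha/(\cosh t+\cos\alpha)$. We recall the classical Fourier transform
\[
\int_\R\frac{e^{i\tau t}\,dt}{\cosh t+\cos\alpha}=\frac{2\pi\sinh(\alpha\tau)}{\sin\alpha\,\sinh(\pi\tau)}>0,\qquad0<\alpha<\pi .
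\]
It shows that each $\phi_l(q)$ is a positive semidefinite function of $t$. Taking $\alpha=\pi/2$, we see that the same is true of $q$. The kernel $z$ is positive semidefinite as well, so the Schur product theorem applied to \eqref{eq:expand} proves the first claim.

The kernel is $C^2$ away from $\xi=0$ and $\eta=0$. The second claim therefore follows from the symmetry of $K$, after approximating derivatives by difference quotients.
\end{proof}

\section{The Regularity theorem}

We begin by relating the network to the cubic kernel. Let $E$ be the space of symmetric $d\times d$ matrices and let $\Xi(w)=w\otimes w$. This map sends $\Sph^{d-1}$ into the unit sphere of $E$, and it multiplies the length of tangent vectors by $\sqrt2$. For unit vectors with $w\cdot w'\geq0$,
\begin{equation}\label{eq:veronese}
|w-w'|\leq|\Xi(w)-\Xi(w')|\leq\sqrt2\,|w-w'| .
\end{equation}
A $C^1$ function $\psi$ on $E$ defines the test function $\psi^\circ(w)=|w|\,\psi(\Xi(w/|w|))$. For $f\in T_X$, the formula $\lambda(\psi):=\lambda_f(\psi^\circ)$ then defines a source $\lambda$ on the distinct points $\xi_i=\Xi(\omega_i)$. It involves only derivatives which are tangent to the unit sphere of $E$. We set
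\[
U(\eta):=\lambda\big(|\,\cdot-\eta|^3\big),\qquad\eta\in E.
\]

\begin{lemma}\label{lem:compare}
For every $\eta\in E$ with $|\eta|=1$,
\[
|\lambda(1)|+|\lambda(\xi)|+|U(\eta)|+|\nabla U(\eta)|\leq C\|f\|_2 .
\]
Moreover, $\|U^\circ-3\sqrt2\,\pi\,u_f\|_{C^{1,1}}\leq C\|f\|_2$.
\end{lemma}

\begin{proof}
Let $\pi_j=4^{-j}\binom{2j}{j}$, which is comparable to $(1+j)^{-1/2}$, and set
\[
\kappa_j=\frac{\pi_j}{(2j-1)^2},\qquad b_j=\frac{3\pi_j}{(2j-1)(2j-3)},\qquad j\geq0.
\]
The $b_j$ are the Taylor coefficients of $(1-x)^{3/2}$, and $|b_j-3\kappa_j|\leq C(1+j)^{-7/2}$. Let $w,w'$ be unit vectors and $z=w\cdot w'$. Integration in polar coordinates gives the arc-cosine kernel \cite{CS}
\[
\int|w\cdot x||w'\cdot x|\,d\mu=\frac2\pi\big(\sqrt{1-z^2}+z\arcsin z\big)=\frac2\pi\sum_{j\geq0}\kappa_j\big(\Xi(w)\cdot\Xi(w')\big)^j.
\]
On the unit sphere of $E$ we have $|\xi-\eta|^3=2^{3/2}\sum_jb_j(\xi\cdot\eta)^j$.

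Along a great circle of unit speed, the first two derivatives of a $j$-th tensor power have norms $\sqrt j$ and $\sqrt{3j^2-2j}$. In particular the moments $\tau_j=\lambda(\xi^{\otimes j})$ are $O(\sqrt j)$, and we may apply $\lambda$ term by term. For $|w|=|\eta|=1$ we obtain
\[
u_f(w)=\frac2\pi\sum_j\kappa_j\,\tau_j\cdot\Xi(w)^{\otimes j},\qquad
U(\eta)=2^{3/2}\sum_jb_j\,\tau_j\cdot\eta^{\otimes j},
\]
and $\|f\|_2^2=\lambda_f(u_f)=\frac2\pi\sum_j\kappa_j|\tau_j|^2$. By the Cauchy--Schwarz inequality,
\[
\sum_j(1+j)^{-2}|\tau_j|\leq C\|f\|_2 .
\]
This sum dominates $|\tau_0|$, $|\tau_1|$, $|U|$ and the tangential gradient of $U$. It also dominates $\sum_j(1+j)|b_j-3\kappa_j||\tau_j|$, which controls $U^\circ-3\sqrt2\pi u_f$ and its first two derivatives along great circles. This proves the last claim. Finally, $(\eta-\xi)\cdot\eta=|\eta-\xi|^2/2$ on the unit sphere, so the radial derivative of $U$ there equals $\frac32U$.
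\end{proof}

We can now prove the main estimate of the paper.

\begin{proposition}\label{prop:main}
Every $f\in T_X$ satisfies
\begin{equation}\label{eq:main}
\|f\|_*\leq Cn^{18}\big(N_2(u_f)+\|f\|_2\big)\qquad\text{and}\qquad\|f\|_*\leq Cn^{36}N_2(u_f).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dual} and \eqref{eq:N} we have $\|f\|_2^2\leq4\|f\|_*N_2(u_f)$, so the second inequality follows from the first. We write $A=\|f\|_*$ and $D=N_2(u_f)+\|f\|_2$.

\subsection*{Reduction to one cluster}
Let $u$ be a test function with $N_1(u)\leq1$. Choose affine functions $L_l$ on $E$ with $|\nabla L_l|\leq1$ and $\nabla L_l^\circ(\omega_l)=\nabla u(\omega_l)$. Then $\lambda_f(u)=\lambda(L)$ and $L_l(\xi_l)=u(\omega_l)$. By \eqref{eq:veronese},
\[
|L_l(\xi_l)-L_{l'}(\xi_{l'})|\leq|\xi_l-\xi_{l'}| .
\]
We apply \eqref{eq:tree}. Lemma \ref{lem:compare} gives $|\lambda(L_o)|\leq CD$, and we claim that every cluster satisfies
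\begin{equation}\label{eq:claim}
|\lambda_Q(L_i-L_j)|\leq Cn^8(AD)^{1/2}.
\end{equation}
This yields $A\leq CD+Cn^9(AD)^{1/2}$, and hence \eqref{eq:main}.

To prove \eqref{eq:claim}, fix $Q$ together with $r,i,j$. Move the origin of $E$ to $\xi_j$ and write $\rho=|\xi|$ in the new coordinates. Let $\lambda'$ be $\lambda$ with its $j$-th term deleted, and define
\[
\nu(\psi):=\lambda'\Big(\frac{\psi}{r+\rho}\Big),\qquad
\tilde\nu(\psi):=\nu\big(\psi-\psi(0)-\nabla\psi(0)\cdot\xi\big).
\]
Then $\tilde\nu$ is a balanced source on $\xi_1,\dots,\xi_n$, and $\En(\tilde\nu)=(\nu\otimes\nu)(K)$ by \eqref{eq:K}.

\subsection*{The energy estimate}
We show that
\begin{equation}\label{eq:cacc}
r\,\En(\tilde\nu)\leq CAD .
\end{equation}
Let $\Theta(\eta):=\lambda(K(\cdot,\eta))$. The function $K(\cdot,\eta)$ and its gradient vanish at the origin, so we may replace $\lambda$ by $\lambda'=(r+\rho)\nu$ in this formula. Lemma \ref{lem:pos} now gives
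\begin{equation}\label{eq:test}
r\,\En(\tilde\nu)\leq(\nu\otimes\nu)\big((r+|\xi|)K\big)=\nu(\Theta).
\end{equation}
On the other hand, by \eqref{eq:K},
\[
\Theta(\eta)=U(\eta)-U(0)-\nabla U(0)\cdot\eta-|\eta|^3\lambda(1)+3|\eta|\,\eta\cdot\lambda(\xi).
\]
By Lemma \ref{lem:compare}, all the terms after the first are bounded by $CD$ on $\{|\eta|\leq2\}$, together with their first and second derivatives. The same lemma and \eqref{eq:N} give $N_2(U^\circ)\leq CD$. Thus $N_2(\Theta^\circ)\leq CD$.

We regard $\rho$ as a $\sqrt2$-Lipschitz function on $\Sph^{d-1}$. Since $\Theta$ and $\nabla\Theta$ vanish at the origin, we have $\nabla\Theta^\circ(\pm\omega_j)=0$. The bound on $N_2(\Theta^\circ)$ and \eqref{eq:veronese} then imply
\begin{equation}\label{eq:theta}
|\nabla\Theta^\circ(w)|\leq CD\rho(w),\qquad|\Theta^\circ(w)|\leq CD\rho(w)^2\qquad\text{for }w\in X.
\end{equation}

The function $\Theta/(r+\rho)$ is $C^1$ and vanishes to first order at the origin. Hence $\nu(\Theta)=\lambda_f(v)$, where $v=(\Theta/(r+\rho))^\circ$. By \eqref{eq:theta}, $|\nabla v|\leq CD$ on $X$. To estimate the difference quotients of $v$, it suffices by evenness to consider $w,w'\in X$ with $w\cdot w'\geq0$ and $\rho(w')\leq\rho(w)$. For such a pair $|w-w'|\leq2\rho(w)$, so \eqref{eq:euler} and \eqref{eq:theta} give
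\[
|\Theta^\circ(w)-\Theta^\circ(w')|\leq CD\rho(w)|w-w'| .
\]
Therefore
\[
|v(w)-v(w')|\leq\frac{|\Theta^\circ(w)-\Theta^\circ(w')|}{r+\rho(w)}
+\frac{|\Theta^\circ(w')|\,|\rho(w)-\rho(w')|}{(r+\rho(w))(r+\rho(w'))}\leq CD|w-w'| .
\]
We conclude that $N_1(v)\leq CD$. Thus $\nu(\Theta)\leq CAD$, and \eqref{eq:cacc} follows from \eqref{eq:test}.

\subsection*{Putting the estimates together}
The affine function $\Lambda=L_i-L_j$ satisfies $|\nabla\Lambda|\leq2$ and $|\Lambda(0)|\leq2|\xi_i|\leq2nr$. Let $J$ be the jet which agrees with $(r+\rho)\Lambda$ at the points of the cluster and is zero at all the other points. In particular $J$ is zero at the origin, so $\lambda_Q(\Lambda)=\tilde\nu(J)$. We check that
\[
[J]\leq Cn^2r^{1/2}.
\]
On the cluster $r\leq\rho\leq nr$. The values of $J$ are therefore at most $Cn^2r^2$ and its gradients are at most $Cnr$. This settles the pairs of points at distance at least $r/2$. A closer pair lies either outside the cluster, where $J=0$, or inside it. In the second case the segment between the two points stays in $\{r/2\leq\rho\leq nr\}$, where the Hessian of $(r+\rho)\Lambda$ is at most $Cn$. This proves the bound on $[J]$.

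By Lemma \ref{lem:inv} and \eqref{eq:cacc},
\[
|\lambda_Q(\Lambda)|\leq Cn^8\big(r\,\En(\tilde\nu)\big)^{1/2}\leq Cn^8(AD)^{1/2},
\]
which is \eqref{eq:claim}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The potentials of $y$ and $P_Xy$ have the same gradient on $X$. Hence $N_2(u_{P_Xy})=N_2(u_y)\leq C$, by \eqref{eq:N} and Lemma \ref{lem:pot}. Since $\|P_Xy\|_2\leq1$, Proposition \ref{prop:main} gives
\begin{equation}\label{eq:star}
\|P_Xy\|_*\leq Cm^{18}.
\end{equation}
For $g\in L^2(\mu)$, the potential $u_g$ has Lipschitz constant at most $\sup_{|e|=1}\int|g||e\cdot x|\,d\mu$. By \eqref{eq:dual},
\[
|\langle P_Xy,g\rangle|\leq Cm^{18}\sup_{|e|=1}\int|g|\,|e\cdot x|\,d\mu .
\]
Both estimates now follow by duality. The statement on critical points follows from \eqref{eq:grad} below.
\end{proof}

\section{Properties of the cost function}

In this section we prove Theorem \ref{thm2}. We may assume that $W\neq0$, and from now on $i$ runs over the indices with $w_i\neq0$. Let $\hat w_i=w_i/|w_i|$ and $X=\{\pm\hat w_i\}$. Since $\sigma(t)=(|t|+t)/2$, we have $f_W=f_W^s+b_W\cdot x$ with $b_W=\frac1{2\sqrt m}\sum_ia_iw_i$. We set
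\[
b_y:=\int y\,x\,d\mu,\qquad\ell:=b_W-b_y,\qquad h:=f_W^s-P_Xy\in T_X .
\]
Even and odd functions are orthogonal. Thus $\Psi$ differs from $\|f^s_W-y\|_2^2$ by a constant, and $\Phi=\Psi+|\ell|^2$. Differentiating, we find
\begin{equation}\label{eq:grad}
\nabla_{w_i}\Psi=\frac{a_i}{\sqrt m}\nabla u_h(\hat w_i),\qquad
\nabla_{w_i}\Phi=\frac{a_i}{\sqrt m}\big(\nabla u_h(\hat w_i)+\ell\big).
\end{equation}
In particular, $\nabla\Psi=0$ if and only if $h=0$.

We shall use the following consequence of \eqref{eq:dual}, \eqref{eq:interp} and Young's inequality. If $f\in T_X$ satisfies $\|f\|_*\leq M$ and $|\nabla u_g|\leq\eps$ on $X$, then
\begin{equation}\label{eq:young}
|\langle f,g\rangle|\leq\tfrac12\|g\|_2^2+C\big(M\eps+M^{3/2}\eps^{1/2}\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We start with $\Psi$. Let $\eps=\sqrt m|\nabla\Psi|$ and $B=-\frac12\langle\nabla\Psi,W\rangle$. By \eqref{eq:grad} we have $|\nabla u_h|\leq\eps$ on $X$ and $B=-\langle h,f_W^s\rangle$, that is,
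\[
B+\|h\|_2^2=-\langle h,P_Xy\rangle .
\]
Hence $B\leq1$, and we may assume that $\eps\leq1$. Now \eqref{eq:star} and \eqref{eq:young} give $B\lesssim\eps^{1/2}$, as claimed.

For $\Phi$, let $\eps=\sqrt m|\nabla\Phi|$, $B=-\frac12\langle\nabla\Phi,W\rangle$ and $z_i=\nabla u_h(\hat w_i)+\ell$, so that $|z_i|\leq\eps$. This time
\[
B+\|h\|_2^2+|\ell|^2=-\langle h,P_Xy\rangle-\ell\cdot b_y,
\]
where $\|P_Xy\|_2^2+|b_y|^2\leq1$. We may assume that $B>0$, and then $B$ and $|\ell|$ are at most $1$. We may therefore also assume that $0<\eps\leq1$. Since $|\nabla u_h|\leq\eps+|\ell|$ on $X$, the estimates \eqref{eq:star} and \eqref{eq:young} give
\begin{equation}\label{eq:first}
B+\|h\|_2^2\lesssim(\eps+|\ell|)^{1/2}.
\end{equation}
If $|\ell|\leq2\eps^{2/5}$, we obtain $B\lesssim\eps^{1/5}$ and we are done.

Assume that $|\ell|>2\eps^{2/5}$. We show that no two nodes are nearly antipodal, so that $\ell$ can be treated as a part of the data. Let $w=\hat w_i$, $w'=-\hat w_j$ and $r=|w-w'|$. Then
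\[
\nabla u_h(w)-\nabla u_h(w')=z_i+z_j-2\ell .
\]
Since $|\ell|\geq2\eps$, it follows from \eqref{eq:holder} that
\[
|\ell|\leq C\|h\|_2r^{1/2},\qquad|\ell\cdot w|\leq C\|h\|_2r^{3/2}+\eps .
\]
By \eqref{eq:first} we have $\|h\|_2\lesssim|\ell|^{1/4}$, and therefore $r\gtrsim|\ell|^{3/2}$. In particular $\hat w_i\neq-\hat w_j$ for all $i,j$. Hence there is $h_0\in T_X$ with $\nabla u_{h_0}(\hat w_i)=\ell$ for all $i$. Only the pairs $w,w'$ above and their reflections contribute to $N_2(u_{h_0})$, and so
\begin{equation}\label{eq:h0}
N_2(u_{h_0})\leq C\max\big(\|h\|_2r^{-1/2}+\eps r^{-2}\big)\lesssim|\ell|^{-1/2}+\eps|\ell|^{-3}.
\end{equation}
The right hand side is at most $C\eps^{-1/5}$. By \eqref{eq:main} and \eqref{eq:star},
\[
M:=\|P_Xy-h_0\|_*\lesssim\eps^{-1/5}.
\]
The function $h_1=h+h_0$ satisfies $\nabla u_{h_1}(\hat w_i)=z_i$, so $\langle h_1,f^s_W\rangle=-B$ by \eqref{eq:grad}. Since $f^s_W=h_1+(P_Xy-h_0)$, we have
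\[
B+\|h_1\|_2^2=-\langle h_1,P_Xy-h_0\rangle .
\]
Finally \eqref{eq:young} gives $B\leq C(M\eps+M^{3/2}\eps^{1/2})\lesssim\eps^{1/5}$.
\end{proof}

\begin{remark}\label{rem:L3}
The same argument gives higher integrability at every critical point of $\Phi$. There $\eps=B=0$. If $\ell=0$, then $h=0$ and Theorem \ref{thm1} applies. Otherwise $h=-h_0$, and \eqref{eq:first}, \eqref{eq:h0} and \eqref{eq:main} give $\|h\|_2^2\lesssim|\ell|^{1/2}$ and $\|h\|_*\lesssim|\ell|^{-1/2}$. The second bound implies $|h(x)|\lesssim|\ell|^{-1/2}|x|$, as in the proof of Theorem \ref{thm1}. In both cases $\int|f_W^s|^3|x|^{-1}d\mu\lesssim1$.
\end{remark}

\section{The Localization theorem}

The following lemma allows us to avoid any description of the closure of the set of networks.

\begin{lemma}\label{lem:integrate}
Let $F$ be one of $\Phi$, $\Psi$ and $\Psi_\varrho$. Assume that $0<\alpha<1$ and that $\langle\nabla F(W),W\rangle\geq-M|\nabla F(W)|^\alpha$ for all $W$. Then for all $R>0$,
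\[
\min_{|W|\leq R}F\leq\inf_WF+\frac{1-\alpha}{\alpha}\,M^{\frac1{1-\alpha}}R^{-\frac\alpha{1-\alpha}} .
\]
\end{lemma}

\begin{proof}
The function $F$ is locally Lipschitz, and it is $C^1$ with respect to the nonzero weights. Hence $e(R)=\min_{|W|\leq R}F$ is locally Lipschitz. It decreases to $\inf F$ as $R\to\infty$.

Let $W$ attain $e(R)$. By the Lagrange multiplier rule, $\nabla F(W)=-\kappa W/R$ for some $\kappa\geq0$, and we may take $\kappa=0$ unless $|W|=R$. The assumption gives $\kappa R\leq M\kappa^\alpha$. For small $t>0$,
\[
e(R-t)\leq F\big((1-t/R)W\big)=e(R)+\kappa t+o(t).
\]
Thus $-e'(R)\leq\kappa\leq(M/R)^{1/(1-\alpha)}$ for a.e.\ $R$. Integration over $(R,\infty)$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Combine Theorem \ref{thm2} and Lemma \ref{lem:integrate}, with $\alpha=1/2$ for $\Psi$ and $\alpha=1/5$ for $\Phi$.
\end{proof}

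\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
We follow \cite{AJ} in separating the cases of small and large $\um$. Let $k_0\geq1$ be the exponent in Theorem \ref{thm3}, and set $k=8k_0$ and $m_0=R^{1/k}$. The gap is at most $\Phi(0)\leq1$, so we may assume that $R$ is large in terms of $d$.

If $\um\leq m_0$, Theorem \ref{thm3} bounds the gap by
\[
Cm^{k_0}\big(C(m)^kR\big)^{-1/4}=C\,\um^{k_0}R^{-1/4}\leq CR^{-1/8}.
\]

Assume that $\um>m_0$, and let $N=\lfloor m_0^{1/(d+3)}\rfloor$. Split $y=y_N+y'+y''$ into spherical harmonics as follows. The part $y_N$ contains the degree one and the even degrees up to $N$, the part $y'$ contains the larger even degrees, and $y''$ contains the remaining odd degrees. Every network is orthogonal to $y''$, so $\inf\Phi\geq\|y''\|_2^2$. The heat semigroup on the sphere satisfies $\|y-e^{t\Delta}y\|_{L^1}\leq C_d\sqrt t\,V_y$, see \cite{Led}. With $t=N^{-2}$ this gives
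\[
\|y'\|_2^2\leq C_d\langle y,y-e^{t\Delta}y\rangle\leq C_dV_y/N .
\]

The operator $\psi\mapsto\int_{\Sph^{d-1}}\sigma(w\cdot x)\psi(w)\,dw$ multiplies the harmonics of degree $j$ by a scalar. If $j=1$ or $j$ is even, this scalar has modulus at least $c_d(1+j)^{-(d+2)/2}$, see \cite[Appendix D]{Bach}. Hence $y_N$ is the image of a function $\psi$ with $\|\psi\|_{L^1}\leq S:=C_dN^{(d+2)/2}\leq R$.

We now sample as in \cite{Barron}. Choose $\um$ nodes of each sign $\pm$ independently, with directions distributed proportionally to $\psi_\pm$ and with lengths $\sqrt m\,\|\psi_\pm\|_{L^1}/\um$. Set the other weights equal to zero. Then $|W|\leq C(m)S$ and $\E f_W=y_N$, and
\[
\E\,\Phi(W)\leq\|y''\|_2^2+\|y'\|_2^2+\frac{S^2}{\um}\leq\inf_W\Phi+\frac{C_d(1+V_y)}{N}.
\]
Since $N\geq\frac12R^{1/(k(d+3))}$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm5}}]
Fix $W\neq0$ and let $X$ be as in the previous section. Let $T$ be the sum of $T_X$ and the linear functions, and let $P$ be the orthogonal projection of $L^2(\mu)$ onto $T$. By Theorem \ref{thm1} and duality, $P$ has norm at most $M=Cm^{18}\sqrt d$ on $L^\infty$ and on $L^1$. Let $\theta=\delta/(2\log M)$ and $1/p=(1+\theta)/2$. By the Riesz--Thorin theorem, $P$ has norm at most $M^\theta=e^{\delta/2}$ on $L^p(\mu)$.

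Let $f=f_W+b\cdot x\in T$ attain the minimum in the definition of $\Psi_\varrho(W)$, and set $q=f-y$. Then $\varrho q$ is orthogonal to the linear functions, so $g:=P(\varrho q)$ belongs to $T_X$. As in \eqref{eq:grad}, we have $|\nabla u_g|\leq\eps:=\sqrt m|\nabla\Psi_\varrho|$ on $X$, and
\[
B:=-\tfrac12\langle\nabla\Psi_\varrho,W\rangle=-\langle\varrho q,f\rangle .
\]
Since $\int\varrho q^2d\mu=\Psi_\varrho(W)$ and $f=q+y$, we have $B+\Psi_\varrho(W)\leq\Psi_\varrho(W)^{1/2}$. We may thus assume that $B>0$ and $\eps\leq1$, and then $\|g\|_2^2\leq\Psi_\varrho(W)\leq1$. By \eqref{eq:dual}, \eqref{eq:star} and \eqref{eq:interp},
\[
\|g\|_{L^1}=\langle g,P_X(\sgn g)\rangle\leq CM\eps^{1/3},
\qquad\text{so that}\qquad
\|g\|_{L^p}\leq\|g\|_{L^1}^\theta\|g\|_2^{1-\theta}\leq C\eps^{\theta/3}.
\]

Let $h$ be the orthogonal projection of $q$ onto $T$ in $L^2(\varrho\,d\mu)$. Then $P(\varrho h)=g$, that is, $h=g+P((1-\varrho)h)$. Since $e^{\delta/2}(1-\delta)\leq e^{-\delta/2}$, it follows that $\|h\|_{L^p}\leq C\delta^{-1}\|g\|_{L^p}$. Therefore
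\[
B=-\langle\varrho h,q+y\rangle=-\langle\varrho h,h\rangle-\langle\varrho h,y\rangle\leq\|h\|_{L^p}\leq C\delta^{-1}|\nabla\Psi_\varrho|^{\theta/3},
\]
where we used $m^\theta\leq C$. Lemma \ref{lem:integrate} with $\alpha=\theta/3$ completes the proof.
\end{proof}

\end{document}
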